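\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\divg}{div}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\bbN}{{\mathbb{N}}}
\newcommand{\bbR}{{\mathbb{R}}}
\newcommand{\bbT}{{\mathbb{T}}}
\newcommand{\bbP}{{\mathbb{P}}}
\newcommand{\bbE}{{\mathbb{E}}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\tht}{\theta}
\newcommand{\til}{\tilde}

\begin{document}
\title[Transition Fronts in Disordered Cylinders]
{Transition Fronts in Disordered Cylinders: The Sharp Existence Threshold and Exponential Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

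\begin{abstract}
We consider reaction-diffusion equations on cylinders with inhomogeneous reactions lying between an ignition reaction $f_0$, with front speed $c_0$, and a reaction $f_1$. Under the non-vanishing condition of Zlato\v s, we show that transition fronts exist for all such reactions if and only if $f_1'(0)\le c_0^2/4$. The same dichotomy holds, with a threshold that we identify, in the presence of non-periodic incompressible advection and non-periodic diffusion. In the whole existence range, and for reactions that are regular near $0$ and $1$, the front is unique among fronts with short tails and attracts solutions with short tails at an exponential rate.
\end{abstract}

\maketitle

\section{Introduction and Results} \label{S1}

This paper is about transition fronts for the equation
\begin{equation} \label{1.1}
u_t=\Delta u+f(x,u)
\end{equation}
and for its generalization
\begin{equation} \label{1.2}
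u_t+q(x)\cdot\nabla u=\divg(A(x)\nabla u)+f(x,u)
\end{equation}
on the cylinder $D\equiv\bbR\times\bbT^{d-1}$, $d\ge1$. The unknown $u\in[0,1]$ is a temperature or a population density, and $f\ge0$ vanishes at $u=0$ and $u=1$. None of $q,A,f$ is assumed to be periodic. Our aim is to decide exactly how unstable the state $u=0$ may be if fronts are to exist regardless of the inhomogeneity, and to show that in this range they describe the long time behavior of solutions. We use the following notion from \cite{BH2}.

\begin{definition} \label{D.1.1}
A solution $w:\bbR\times D\to[0,1]$ of \eqref{1.2} is a {\it transition front} (moving to the right) if there are {\it positions} $x_t\in\bbR$ such that $w(t,x+x_te_1)$ tends to $1$ as $x_1\to-\infty$ and to $0$ as $x_1\to\infty$, uniformly in $t\in\bbR$ and $(x_2,\dots,x_d)\in\bbT^{d-1}$.
\end{definition}

Fronts moving to the left are obtained by reflection, and we will not discuss them separately.

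For \eqref{1.1} with $d=1$ and a constant ignition temperature, transition fronts were constructed in \cite{MRS,NR}. Their uniqueness and exponential stability were proved in \cite{MNRR}. The work closest to ours is that of Zlato\v s \cite{Z}, who treated cylinders, periodic $q$ and $A$, and general reactions $f_0(u)\le f(x,u)\le f_1(u)$ with $f_0$ of ignition type. For \eqref{1.1} he proved existence when $f_1'(0)<c_0^2/4$, where $c_0$ is the front speed for $f_0$. When $f_1$ is also of ignition type, he proved uniqueness and uniform convergence of solutions to the front, without a rate. See \cite{Z17} for an extension to bistable reactions with $d=1$.

It was pointed out in \cite{Z} that some bound on $f_1'(0)$ is needed, but the best constant was left open. The known media without fronts have $f_1'(0)>c_0^2/2$ (Nolen, Roquejoffre, Ryzhik, Zlato\v s \cite{NRRZ}) or $f_1'(0)>c_0^2$ (Graham, Lim, Ma, Weber \cite{GLMW}). Other existence results for monostable reactions with $d=1$ rely on the linearization at $0$ \cite{Z12,TZZ}. Stability of pushed monostable fronts is known in homogeneous media \cite{Rothe}, in shear flows \cite{Roq}, and in periodic media \cite{Guo}.

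We find the best constant and include the endpoint. We also remove the periodicity of $q$ and $A$, and extend uniqueness and stability, now with an exponential rate, from ignition reactions to the whole existence range. We begin with \eqref{1.1}. The next hypothesis and definition are essentially those of \cite{Z}.

\medskip
{\it (H1): The functions $f,f_0,f_1$ are Lipschitz with constant $K$, and $f_0(u)\le f(x,u)\le f_1(u)$ on $D\times[0,1]$. Both $f_0$ and $f_1$ vanish at $0$ and $1$, and $f_1'(0)$ exists. For some $\tht\in(0,1)$ we have $f_0=0$ on $[0,\tht]$ and $f_0>0$ on $(\tht,1)$, and $f_0$ is non-increasing near $1$.}
\medskip

\begin{definition} \label{D.1.2}
Let $\zeta>0$, let $g\in C([0,1])$ be positive on $(0,1)$, and let
\[
\alpha_f(x)\equiv\inf\big(\{u\in(0,1)\,|\,f(x,u)\ge\zeta u\}\cup\{1\}\big).
\]
We say that $f$ {\it $\zeta$-majorizes} $g$ if $f(x,u)\ge g(u)$ whenever $\alpha_f(x)\le u<1$.
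\end{definition}

For uniqueness and stability we need some regularity of $f$ at the two equilibria.

\medskip
{\it (H1$'$): For each $\eps>0$ there is $\del>0$ such that for all $x\in D$ we have $|f_u(x,u)-f_u(x,0)|\le\eps$ for a.e.~$u\in(0,\del)$, and $f_u(x,u)\le\eps$ for a.e.~$u\in(1-\del,1)$.}
\medskip

This holds whenever $f_u$ is uniformly continuous. It also holds for all reactions covered by the uniqueness theorem in \cite{Z}, which vanish near $0$ and are non-increasing near $1$. Homogeneous monostable equations have many fronts, distinguished by their tails, so a restriction on tails is needed as well.

\begin{definition} \label{D.1.3}
Let $w$ be a transition front with $w_t>0$, let $y\in\bbR$, and let $s$ be the time with $w(s,ye_1)=\frac12$. A function $v$ on $D$ has a {\it $(Y,\lambda)$-tail at $y$} if
\[
v(x)\le Y\big[w(s+Y,x)+e^{-\lambda(x_1-y)}\big]\qquad\text{for all $x\in D$.}
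\]
\end{definition}

\begin{theorem} \label{T.1.4}
Assume (H1), that $f$ $\zeta$-majorizes some $g$ with $\zeta<c_0^2/4$, and that
\[
f_1'(0)\le c_0^2/4.
\]

(i) Equation \eqref{1.1} has a transition front $w$ with $w_t>0$.

\noindent If (H1$'$) also holds, then there is $\lambda_*\in[0,\infty)$, with $\lambda_*=0$ when $f_u(\cdot,0)\equiv0$, such that the following are true for all $\lambda>\lambda_*$ and $Y>0$.

(ii) If $\til w$ is a transition front with positions $\til x_t$, and $\til w(t,\cdot)$ has a $(Y,\lambda)$-tail at $\til x_t$ for each $t$, then $\til w$ is a time shift of $w$. If $f_1$ vanishes near $0$, then every transition front is a time shift of $w$.

(iii) For each $\beta\in(\tht,1)$ there are $R_\beta,C,\omega>0$ and a function $\eps(t)\to0$ as $t\to\infty$ with the following property. Let $u$ solve \eqref{1.1} with $u(0,x)\ge\beta\chi_{[y-R_\beta,y+R_\beta]}(x_1)$, and let $u(0,\cdot)$ have a $(Y,\lambda)$-tail at $y$. Then there is $\tau_u\in\bbR$ such that for all $t\ge0$,
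\begin{align}
|u(t,x)-w(t+\tau_u,x)|&\le Ce^{-\omega t} &&\text{when $x_1\ge x_{t+\tau_u}-\omega t$}, \label{1.3}\\
|u(t,x)-w(t+\tau_u,x)|&\le \eps(t) &&\text{when $x_1\ge y$}. \label{1.4}
\end{align}
If $\liminf_{u\to1}f_0(u)/(1-u)>0$, then one can take $\eps(t)=Ce^{-\omega t}$.
\end{theorem}

The bound on $f_1'(0)$ cannot be relaxed, for any $f_0$.

\begin{theorem} \label{T.1.5}
Let $f_0\le f_1$ be as in (H1), with $f_1>0$ on $(0,1)$ and $f_1'(0)>c_0^2/4$. Then there are $g$ and a Lipschitz reaction $f$ with $f_0\le f\le f_1$ such that $f$ $\zeta$-majorizes $g$ for every $\zeta>0$ and \eqref{1.1} has no transition front moving to the right.
\end{theorem}

{\it Remarks.} 1. The limits in Definition \ref{D.1.1} for $w$ are uniform in $f$ when $f_0,f_1,K,\zeta,g$ are fixed. The estimates in (iii) are uniform in $f,y,u$ when we also fix $\beta,Y,\lambda$ and the dependence of $\del$ on $\eps$ in (H1$'$).
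\smallskip

2. If $\bar a\equiv\sup_xf_u(x,0)<c_0^2/4$, then one can take $\lambda_*=\frac12\big(c_0-\sqrt{c_0^2-4\bar a}\big)$, with constants depending also on $\bar a$.
\smallskip

3. If $u(0,x)\ge\beta$ for all $x_1\le y+R_\beta$, then the proof gives \eqref{1.4} on all of $D$. For initial data decaying in both directions, (iii) and its mirror image give convergence to a pair of diverging fronts.
\smallskip

4. The reactions in Theorem \ref{T.1.5} do not satisfy (H1$'$), because the range of $u$ in which they are linear shrinks as $|x_1|\to\infty$. The theorem thus settles the optimal constant in the class of reactions considered in \cite{Z}. We do not determine the optimal constant in the smaller class (H1$'$). Particular media can of course have fronts beyond the threshold \cite{GLMW,Z12}.
\smallskip

We now turn to \eqref{1.2}, under the following hypothesis.

\medskip
{\it (H2): The flow $q$ is bounded and Lipschitz, $\divg q=0$, and $\int_{\bbT^{d-1}}q_1(x_1,x')\,dx'=0$ for one (hence every) $x_1$. The matrix $A$ is symmetric, $\|A\|_{C^{1,1}(D)}<\infty$, and $\underline AI\le A\le\bar AI$ with $\underline A>0$.}
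\medskip

Fronts need not have speeds in such media, so we define the threshold by comparing travel times. For a reaction $F(u)$, let $U$ solve \eqref{1.2} with $F$ in place of $f$ and $U(0,\cdot)=\chi_{\{x_1\le y\}}$. For $z>y$ let
\[
T_F(y,z)\equiv\inf\big\{t>0\,\big|\,U(t,x)\ge\tfrac12\text{ for some $x$ with $x_1\ge z$}\big\}.
\]
With the KPP reactions $k_\zeta(u)\equiv\zeta\min\{u,1-u\}$, we put
\begin{equation} \label{1.5}
\zeta_0\equiv\sup\Big\{\zeta>0\,\Big|\,\liminf_{z-y\to\infty}\frac{T_{k_\zeta}(y,z)}{T_{f_0}(y,z)}\ge1\Big\}.
\end{equation}
If $q,A$ are periodic, then $(z-y)/T_F(y,z)$ converges to the (minimal) pulsating front speed for $F$ \cite{BH,BHN,Wein}. In that case $\zeta_0$ is the number for which the minimal KPP speed equals the speed for $f_0$, as in \cite{Z}. In particular, $\zeta_0=c_0^2/4$ for \eqref{1.1}.

\begin{theorem} \label{T.1.6}
Assume (H2). Then $0<\zeta_0<\infty$, and Theorems \ref{T.1.4} and \ref{T.1.5} hold for \eqref{1.2} with $\zeta_0$ in place of $c_0^2/4$.
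\end{theorem}

{\it Remark.} Remarks 1 and 3 above remain valid, with constants depending also on $q,A$. To our knowledge, for $d\ge2$ and non-periodic $q,A$ even the existence of a front for $f=f_0$ is new.
\smallskip

Here is an outline of the proof. In Section \ref{S2} we replace the periodic cell problems of \cite{Z} by a harmonic function of linear growth. In Section \ref{S3} we follow \cite{MRS,NR,Z} and obtain a front as a limit of time-increasing solutions, provided these obey a uniform tail bound. In Section \ref{S4} we prove uniqueness and exponential stability of any such front that has a suitable weight. We use barriers of the type found in \cite{FM,Z} and the squeezing technique of Chen \cite{Chen}, which was applied to ignition fronts in \cite{MNRR}.

Section \ref{S5} produces the tail bound and the weight. The key estimate concerns the probability that a diffusing particle stays ahead of the front for a long time. It reaches the endpoint because each part of the medium either has a growth rate strictly below $\zeta_0$ or speeds the front up by a definite amount. In Section \ref{S6} we prove non-existence. There a front of very small height runs ahead of the main one and ignites distant parts of the medium.

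\section{A Harmonic Coordinate and Spreading Lemmas} \label{S2}

From now on we assume (H1) and (H2), and let
\[
\calL u\equiv\divg(A\nabla u)-q\cdot\nabla u,\qquad \til\tht\equiv\frac{1+\tht}2.
\]
Solutions of \eqref{1.2} take values in $[0,1]$, and we abbreviate $u(t,\cdot)$ to $u(t)$. The letters $C,c$ denote positive constants that may change from line to line. They depend on $q,A,f_0,f_1,K,\zeta,g$ and on the parameters fixed in the statement at hand, but not on the particular $f$ or on positions along $D$.

We will use the Harnack inequality in the following form. If $u\ge0$ solves $u_t=\calL u+bu$ on $(t-1,t+s]\times D$, then $u(t,x)\le Cu(t+s,\til x)$ for $1\le s\le R$ and $|x_1-\til x_1|\le R$, with $C$ depending on $R$ and $\|b\|_\infty$. Solutions of \eqref{1.2}, their differences, and their time derivatives all solve such equations with $|b|\le K$. Moreover, for each $R>0$ there is $c_R\in(0,1)$ such that
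\begin{equation} \label{2.1}
e^{s\calL}\chi_{\{x_1\le y\}}\ge c_R^m\,\chi_{\{x_1\le y+mR\}}\qquad\text{for $m\in\bbN$ and $s\in[m,2m]$.}
\end{equation}
For $m=1$ this follows from the Gaussian lower bound for the fundamental solution \cite{Aro}, and the general case follows by iteration.

\begin{lemma} \label{L.2.1}
There are $\kappa>0$ and $h\in C^2(D)$ such that $\calL h=0$, $|\nabla h|\le1$, and
\begin{equation} \label{2.2}
h(x)-h(\til x)\ge\kappa(x_1-\til x_1)-\kappa^{-1}\qquad\text{whenever $x_1\ge\til x_1$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $h_n$ solve $\calL h_n=0$ on $\{|x_1|<n\}$, vanish on $\{x_1=-n\}$, and equal a positive constant on $\{x_1=n\}$. By (H2), the flux $\int_{\{x_1=y\}}(A\nabla h_n-qh_n)\cdot e_1$ is independent of $y$ and does not change if a constant is added to $h_n$. It is positive by Hopf's lemma, and we choose the boundary value so that it equals $1$. For $a<b$ in the range of $h_n$, test the equation with $\min\{\max\{h_n,a\},b\}-a$. The advection term integrates to zero by (H2), so
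\begin{equation} \label{2.3}
\int_{\{a<h_n<b\}}\nabla h_n\cdot A\nabla h_n\,dx=b-a.
\end{equation}

Let $m(y)$ and $M(y)$ be the minimum and maximum of $h_n$ on $\{x_1=y\}$. Both are non-decreasing by the maximum principle. Fix $|y|\le n-3$ and let $\omega_j\equiv M(y+j)-m(y-j)$ be the oscillation of $h_n$ on $\{|x_1-y|\le j\}$. The elliptic Harnack inequality for $h_n-m(y-1)$ on $\{x_1>y-1\}$ gives
\begin{equation} \label{2.4}
M(y+2)-m(y-1)\le C\big(m(y)-m(y-1)\big)\le C\omega_1.
\end{equation}
Applied to $M(y+1)-h_n$ on $\{x_1<y+1\}$, it gives $M(y+1)-m(y-2)\le C\omega_1$. Thus $\omega_2\le C\omega_1$. Interior estimates, the Poincar\'e inequality, and \eqref{2.3} now yield
\[
\omega_1^2\le C\int_{\{|x_1-y|\le2\}}|\nabla h_n|^2\,dx\le C\omega_2\le C\omega_1.
\]
Hence $\omega_1\le C$, and $|\nabla h_n|\le C\omega_1\le C$ on $\{x_1=y\}$. Since the flux is $1$, we also have $\omega_1\ge c$, so $m(y)-m(y-1)\ge c$ by \eqref{2.4}. A multiple of a subsequential limit of $h_n-h_n(0)$ is the desired function.
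\end{proof}

For $y\in\bbR$ we write $h(y)\equiv h(ye_1)$. For all $\mu\in\bbR$ we have
\begin{equation} \label{2.5}
\calL e^{\mu h}\le\bar A\mu^2e^{\mu h}.
\end{equation}
With $\mu=-1/\kappa$, this and $f(x,u)\le Ku$ show that every solution satisfies
\begin{equation} \label{2.6}
u(t,x)\le e^{K(t-s)}\sup_{\til x_1\ge y}u(s,\til x)+Ce^{C(t-s)-(x_1-y)}\qquad\text{for $t\ge s$ and $x_1\ge y$.}
\end{equation}
The next two lemmas are non-periodic versions of lemmas in \cite[Section 2]{Z}.

\begin{lemma} \label{L.2.2}
Let $\alpha_0,R,\eps>0$ and let $\til g\in C([0,1])$ be positive on $(0,1)$. There is $T$ with the following property. If $u$ solves \eqref{1.2} with $u_t\ge0$, if $u(0,\til x)\ge\alpha_0$, and if $f(\til x,v)\ge\til g(v)$ for all $v\in[u(0,\til x),1)$, then $u(T,x)\ge1-\eps$ whenever $|x_1-\til x_1|\le R$.
\end{lemma}

\begin{proof}
Otherwise there are counterexamples with $T\to\infty$. Translate them so that $\til x_1=0$ and pass to a limit. We obtain $q,A$ satisfying (H2), a reaction $f\ge0$, a point $\til x$, and a solution $u$ with $u_t\ge0$ and $\min_{|x_1|\le R}u(t,x)\le1-\eps$ for all $t>0$. Then $v\equiv\lim_{t\to\infty}u(t)$ is not identically $1$ and solves $\calL v=-f(x,v)\le0$. Also $v(\til x)\ge\alpha_0$, and $f(\til x,v(\til x))\ge\til g(v(\til x))$ if $v(\til x)<1$.

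Let $h$ be given by Lemma \ref{L.2.1} for the limiting operator. Apply the minimum principle to $v\pm\eta h$ on $\{\pm x_1\ge0\}$ and let $\eta\to0$. This shows that $v$ attains its infimum on $\{x_1=0\}$, so it is a constant in $[\alpha_0,1)$. Hence $0=f(\til x,v)\ge\til g(v)>0$, a contradiction.
\end{proof}

\begin{lemma} \label{L.2.3}
There is $c_*>0$, and for each $\beta\in(\tht,1)$ there is $R_\beta>0$, such that the following hold for all $y\in\bbR$.

(i) There is a continuous $v$ with $\beta\chi_{\{x_1\le y\}}\le v\le\beta\chi_{\{x_1\le y+R_\beta\}}$ and $\calL v+f_0(v)\ge0$ in the sense of distributions.

(ii) If $u_t\ge\calL u+f_0(u)$ and $u(0)\ge\beta\chi_{\{|x_1-y|\le R_\beta\}}$, then for each $\eps>0$,
\[
u(t,x)\ge1-\eps\qquad\text{whenever $|x_1-y|\le c_*t-C_{\beta,\eps}$.}
\]
\end{lemma}

\begin{proof}
Let $\varrho$ vanish on $(-\infty,0]$, be concave and $C^2$ on $(0,\infty)$, and satisfy $\varrho(s)=s$ on $[0,\frac{\tht+\beta}2]$ and $\varrho=\beta$ on $[1,\infty)$. Put $v\equiv\varrho(2-\eta(h-h(y)))$ and $v'\equiv\varrho(2-\eta|h-h(y)|)$. Where $\varrho''\ne0$, these take values in $[\frac{\tht+\beta}2,\beta]$, and $f_0\ge c$ on this interval. Since $\calL h=0$, both are subsolutions for $f_0$ when $\eta>0$ is small. Then \eqref{2.2} gives (i), as well as $\beta\chi_{\{x_1=y\}}\le v'\le\beta\chi_{\{|x_1-y|\le R_\beta\}}$.

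The solution with reaction $f_0$ and initial datum $v'$ is non-decreasing in time, so Lemma \ref{L.2.2} applies to it. Thus $u(t)\ge\til\tht$ on $\{|x_1-y|\le R_{\til\tht}+1\}$ for all $t\ge T_\beta$. Iterating this with $\beta=\til\tht$ gives $u(t)\ge\til\tht$ on $\{|x_1-y|\le R_{\til\tht}+j\}$ for $t\ge T_\beta+jT_{\til\tht}$. One more application of Lemma \ref{L.2.2}, to the solutions starting from the functions $v'$ centered in this region, proves (ii) with $c_*=1/T_{\til\tht}$.
\end{proof}

\begin{lemma} \label{L.2.4}
For each $k>0$ there is $H=H(k)$ with the following property. Let $u\in[0,1]$ solve $u_t=\calL u+bu$ on $(s-1,t]\times D$, with $b\ge k$ on $[s,t]\times\{|x_1-y|\le H\}$. Then $u(s,x)\le Ce^{-k(t-s)/2}$ when $x_1=y$, with $C$ depending on $k$ and $\|b\|_\infty$.
\end{lemma}

\begin{proof}
We may assume $t\ge s+1$. Let $\bar A\mu^2=k/2$, and choose $H$ so that the set $G\equiv\{\mu|h-h(y)|<\pi/2\}$ lies in $\{|x_1-y|\le H\}$. The function $e^{kt/2}\cos(\mu(h-h(y)))$ is a subsolution on $G$ that vanishes on $\partial G$, and $u(s+1)\ge cu(s,x)$ on $G$ by the Harnack inequality. Hence $cu(s,x)e^{k(t-s-1)/2}\le u(t,ye_1)\le1$.
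\end{proof}

\section{Construction of Fronts from a Tail Bound} \label{S3}

Suppose that $\alpha:D\to[\alpha_0,\til\tht]$, with $\alpha_0>0$, and $\til g$ as in Lemma \ref{L.2.2} satisfy
\begin{equation} \label{3.1}
f(x,u)\ge\til g(u)\qquad\text{whenever $\alpha(x)\le u<1$.}
\end{equation}
Let $u_n$ solve \eqref{1.2} with the initial datum $v$ from Lemma \ref{L.2.3}(i) for $\beta=\til\tht$ and $y=-n$. Then $(u_n)_t\ge0$. We define
\[
X_n(t)\equiv R_{\til\tht}+\sup\{x_1\,|\,u_n(t,x)\ge\alpha(x)\}.
\]
This is non-decreasing and, by \eqref{2.6}, finite. We have $|X_n(0)+n|\le C$, and $u_n(0,x)=0$ for $x_1>X_n(0)$. Lemmas \ref{L.2.2} and \ref{L.2.3} give
\begin{equation} \label{3.2}
X_n(t)-X_n(s)\ge c_*(t-s)-C\qquad\text{for $t\ge s\ge0$.}
\end{equation}

We will smooth such functions as follows. Let $k(t-s)-C\le F(t)-F(s)\le C(t-s+1)$ for $s\le t$, and let $k'<k$. Since $F(t)-kt$ is within $C$ of a non-decreasing function, the convolution of $F$ with a wide enough mollifier has derivative in $[k',C]$. It also stays at a bounded distance from $F$.

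\begin{lemma} \label{L.3.1}
Assume that for all $n$, $t\ge0$, and $x\in D$,
\begin{equation} \label{3.3}
u_n(t,x)\le Ce^{-c(x_1-X_n(t))}.
\end{equation}
Then $X_n(t)-X_n(s)\le C(t-s+1)$ for $t\ge s\ge0$. There are $t_n\to\infty$ such that, along a subsequence, $u_n(t_n+\cdot,\cdot)$ converges locally uniformly to a transition front $w$ with $w_t>0$. Also, $X_n(t_n+\cdot)$ converges to a function within $C$ of a smooth $X$ with $c\le X'\le C$. With $\rho\equiv x_1-X(t)$, for all $\eps,R>0$ we have
\begin{equation} \label{3.4}
w\le Ce^{-c\rho},\qquad w\ge1-\eps\ \text{ if $\rho\le-C_\eps$},\qquad w_t\ge 1/C_R\ \text{ if $|\rho|\le R$}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{3.3}, \eqref{2.6}, and $\alpha\ge\alpha_0$, we have $X_n(s+1)\le X_n(s)+C$. This proves the first claim. Since $u_n$ is non-decreasing in time and $u_n(0)=\til\tht$ on $\{x_1\le-n\}$, it follows that each $x$ with $x_1\le X_n(s)$ is within $C$ of a point $\til x$ with $u_n(s,\til x)\ge\alpha(\til x)$. By Lemma \ref{L.2.2}, $u_n(s+T_\eps,x)\ge1-\eps$ at such $x$. So $u_n(t,x)\ge1-\eps$ when $t\ge T_\eps$ and $x_1\le X_n(t)-C_\eps$.

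Choose $t_n$ with $|X_n(t_n)|\le C$, so that $t_n\to\infty$. Parabolic estimates and Helly's theorem give the two limits, and we obtain $X$ by smoothing. The first two bounds in \eqref{3.4} follow, so $w$ is a transition front with $w_t\ge0$. These bounds also give a constant $T$ and, for each $t$, a point $\til x$ with $|\til x_1-X(t)|\le C$ and $w(t-1,\til x)-w(t-T,\til x)\ge\frac12$. Then $w_t(s,\til x)\ge1/(2T)$ for some $s\in[t-T,t-1]$, and the Harnack inequality for $w_t$ yields the last bound.
\end{proof}

Let $c_1\equiv\kappa c_*/2$ and $\mu_0\equiv c_1/(2\bar A)$. For $t^*,y\in\bbR$, the function
\begin{equation} \label{3.5}
E(t,x)\equiv C\exp\big(-\mu_0[h(x)-h(y)+c_1(t^*-t)]\big)
\end{equation}
satisfies $E_t-\calL E\ge\frac12\mu_0c_1E$ by \eqref{2.5}. This suffices for $f=f_0$. Indeed, take $\alpha\equiv\tht+\eps$ with $\eps>0$ so small that $f_0(u)\le\frac12\mu_0c_1u$ for $u\le\alpha$. If $y=X_n(t^*)$ and $C$ is large, then \eqref{2.2} and \eqref{3.2} give $E\ge1$ for $0\le t\le t^*$ and $x_1\le X_n(t)$. So $u_n\le E$ on $[0,t^*]\times D$, and $t=t^*$ gives \eqref{3.3}.

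We denote the resulting front for $f_0$ by $W$, its position function by $X_W$, and the inverse of $X_W$ by $S$. Thus $S(y)$ is the time at which $W$ arrives at $y$, and $c\le S'\le C$.

Finally, let $w$ be any front from Lemma \ref{L.3.1}. By \eqref{2.2} and \eqref{3.2}, we can smooth $h(X(t))$ to a function $Z(t)$ with $c_1\le Z'\le C$. For $0<\mu\le\mu_0$ we then have
\begin{equation} \label{3.6}
\Phi_\mu\equiv e^{\mu(Z(t)-h(x))},\qquad (\partial_t-\calL)\Phi_\mu\ge\tfrac12\mu c_1\Phi_\mu.
\end{equation}

\section{Uniqueness and Stability of Fronts with a Weight} \label{S4}

In this section $w,X,\rho$ are as in Lemma \ref{L.3.1}.

\begin{definition} \label{D.4.1}
A positive $\Phi\in C^{1,2}(\bbR\times D)$ is a {\it $\lambda$-weight} for $w$ if there are $\gamma,\del,B_0>0$ and functions $a_\pm(x)$ such that $f_u\le a_+$ for a.e.~$u\in(0,\del)$, $f_u\le a_-$ for a.e.~$u\in(1-\del,1)$, and the following hold.

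(W1) We have $ce^{-C\rho}\le\Phi\le Ce^{-c\rho}$ for $\rho\ge0$, and $ce^{c|\rho|}\le\Phi\le Ce^{C|\rho|}$ for $\rho\le0$. Moreover, $\Phi(t+s,x)\le C\Phi(t,x)$ for $|s|\le1$.

(W2) We have $(\partial_t-\calL)\Phi\ge-C\Phi$ everywhere, and $(\partial_t-\calL)\Phi\ge(a_\pm+\gamma)\Phi$ where $\pm\rho\ge B_0$.

(W3) We have $(w+e^{-\lambda\rho})/\Phi\to0$ uniformly as $\rho\to\infty$.
\end{definition}

{\it Example.} If $f$ satisfies (H1$'$) and $f_u(\cdot,0)\equiv0$, then for each $\lambda>0$ the function $\Phi_\mu$ from \eqref{3.6} is a $\lambda$-weight once $\mu$ is small. One takes $a_\pm=\gamma=\mu c_1/4$ and uses \eqref{2.2} and \eqref{3.4}. This applies in particular to $f_0$ and $W$.
\smallskip

Fix a $\lambda$-weight $\Phi$. Constants in this section also depend on the quantities in Definition \ref{D.4.1}, and they do not change if $w,X,\Phi$ are shifted in time together. After decreasing $\del,\gamma$ and increasing $B_0$, we may assume that $1-\del\ge\til\tht$, that
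\begin{equation} \label{4.1}
\Phi(t,x)\ge ce^{\gamma(t-s)}e^{c(X(s)-x_1)}\qquad\text{for $t\ge s$ and $x_1\le X(s)$,}
\end{equation}
and that for all $|\sigma|\le1$,
\begin{equation} \label{4.2}
\max\{w(t+\sigma,x),\Phi(t,x)\}\le\tfrac\del2\ \text{ if $\rho\ge B_0$},\qquad w(t+\sigma,x)\ge1-\tfrac\del2\ \text{ if $\rho\le-B_0$}.
\end{equation}
The Harnack inequality for $w_t$ gives $w_t(t,x)\le C\int_1^2w_t(t+s,x)\,ds\le Cw(t+2,x)$. So by (W1) and (W3),
\begin{equation} \label{4.3}
\sup_{|\sigma|\le1}\frac{w_t(t+\sigma,x)}{\Phi(t,x)}\quad\text{is bounded and tends to $0$ uniformly as $|\rho|\to\infty$.}
\end{equation}

The next lemma shows that a weighted error costs only a comparable time shift, while a gain in the reaction zone produces a time shift in the opposite direction.

\begin{lemma} \label{L.4.2}
There are $R,C_1\ge1$, and for each $B\ge B_0$ there is $\eps_B>0$, such that the following hold for $\eps\in(0,\eps_B]$, $m\in[0,\eps_B]$, and $t\ge s$.

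(i) If $u$ is a solution with $u(s)\le w(s)-m\chi_{\{|\rho|\le R\}}+\eps\Phi(s)$, then
\[
u(t)\le w\big(t-m/C_1+C_1\eps\big)+C_1(m+\eps)e^{-\gamma(t-s)}\Phi(t).
\]

(ii) Let $u$ be a supersolution with $u(s)\ge w(s)+m\chi_{\{|\rho|\le R\}}-\eps\Phi(s)$. Assume that for some $y\le X(s)-C_1|\log\eps|$ we have $u\ge1-\del$ on $[s,\infty)\times\{x_1=y\}$ and on $\{s\}\times\{y\le x_1\le X(s)-B\}$. Then
\[
u(t)\ge w\big(t+m/C_1-C_1\eps\big)-C_1(m+\eps)e^{-\gamma(t-s)}\Phi(t),
\]
and $u(t,x)\ge1-\del$ whenever $y\le x_1\le X(t)-B_0$.
\end{lemma}

\begin{proof}
First let $m=0$, and put
\[
\phi\equiv\eps e^{-\gamma(t-s)}\Phi,\qquad \sigma(t)\equiv C_1\eps\big(1-e^{-\gamma(t-s)}\big),\qquad u_\pm\equiv w(t\pm\sigma(t),x)\pm\phi.
\]
We take $\eps_B\le 1/C_1$, so that $\sigma\le1$. With $w$ and $w_t$ evaluated at $(t\pm\sigma(t),x)$, we have
\begin{equation} \label{4.4}
\pm\big[(\partial_t-\calL)u_\pm-f(x,u_\pm)\big]=\sigma'w_t+(\partial_t-\calL)\phi\mp\big[f(x,w\pm\phi)-f(x,w)\big]
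\end{equation}
wherever $u_\pm\in[0,1]$. On $\{|\rho|\le B_0\}$ the last two terms sum to at least $-C\eps e^{-\gamma(t-s)}$, so \eqref{4.4} is non-negative by \eqref{3.4} if $C_1$ is large. It is non-negative on $\{\rho\ge B_0\}$ by (W2) and \eqref{4.2}. For the same reason it is non-negative on $\{\rho\le-B_0\}$ wherever $u_\pm\ge1-\del$, which is always the case for $u_+$. So $\min\{u_+,1\}$ is a supersolution, and (i) follows.

For (ii), take $\eps_B$ so small that $\phi\le\del/2$ on $\{\rho\ge-B-1\}$. Then $u_-\ge1-\del$ on $\{-B-1\le\rho\le-B_0\}$. Constants are subsolutions, and so is therefore the continuous function
\[
\hat u\equiv\max\{u_-,0\}\ \text{ on $\{\rho\ge-B\}$},\qquad \hat u\equiv\max\{u_-,1-\del\}\ \text{ on $\{\rho\le-B\}$}.
\]
If $C_1$ is large, then \eqref{4.1} gives $\phi\ge1$ on $\{x_1\le y\}$. There we have $u_-\le0$ and $\hat u\le1-\del$. The comparison principle on $\{x_1\ge y\}$ now gives $u\ge\hat u$ on this set, and both claims in (ii) follow.

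Now let $m>0$, and put $\sigma_0\equiv m/\max\{1,\sup w_t\}$. By \eqref{4.3},
\[
|w(s\pm\sigma_0)-w(s)|\le m\chi_{\{|\rho|\le R\}}+\eta_R\,\sigma_0\Phi(s),
\]
where $\eta_R\to0$ as $R\to\infty$. So in (ii) we have $u(s)\ge w(s+\sigma_0)-\eps'\Phi(s+\sigma_0)$ with $\eps'\equiv C(\eps+\eta_R\sigma_0)\ge\eps$. Apply the case $m=0$ to the shift of $w,X,\Phi$ by $\sigma_0$, with $\eps'$ and $B+C$ in place of $\eps$ and $B$. If $R$ is so large that $C_1C\eta_R\le\frac12$, the resulting time shift is at least $\sigma_0/2-C_1C\eps$. This proves (ii), after we increase $C_1$ and decrease $\eps_B$. Part (i) is obtained in the same way from the shift by $-\sigma_0$.
\end{proof}

\begin{lemma} \label{L.4.3}
Let $X(0)=y$, $\beta\in(\tht,1)$, and $\eps>0$. There are $s_0,\ell$, bounded in terms of $\beta$ and $\eps$, such that each supersolution $u$ with $u(0)\ge\beta\chi_{\{|x_1-y|\le R_\beta\}}$ satisfies for $t\ge s_0$,
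\[
u(t)\ge w(t+\ell)-\eps e^{-\gamma(t-s_0)}\Phi(t+\ell),
\]
as well as $u(t,x)\ge1-\del$ if $x_1=y$ or $y\le x_1\le X(t+\ell)-B_0$.
\end{lemma}

\begin{proof}
Let $\eps'>0$ be small. Choose $\sigma>0$ so that $X(\sigma)\ge y+C_1|\log\eps'|$ and $\eps'\Phi(\sigma)\ge1$ on $\{x_1\le y\}$. By (W3), there is $R'\ge X(\sigma)-y$ such that $w(\sigma)-\eps'\Phi(\sigma)\le0$ outside $\{y\le x_1\le y+R'\}$. On this set the same function is at most $1-c$, and Lemma \ref{L.2.3} gives $u(t)\ge\max\{1-c,1-\del\}$ there for all $t$ larger than some $s_0$. Lemma \ref{L.4.2}(ii), with $m=0$ and $B=B_0$, then applies at time $s_0$ to the shift of $w$ by $\sigma-s_0$. By (W1), the claim holds with $\ell\equiv\sigma-s_0-1$ if $\eps'$ is small enough.
\end{proof}

\begin{proposition} \label{P.4.4}
Let $X(0)=y$, $\beta\in(\tht,1)$, and $Y>0$. There are $C,\omega>0$ such that if $u$ solves \eqref{1.2} and
\[
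\beta\chi_{\{|x_1-y|\le R_\beta\}}\le u(0,x)\le Y\big[w(Y,x)+e^{-\lambda(x_1-y)}\big],
\]
then there is $\tau$ with $|\tau|\le C$ such that for all $t\ge0$,
\begin{equation} \label{4.5}
|u(t)-w(t+\tau)|\le Ce^{-\omega t}\Phi(t).
\end{equation}
\end{proposition}

\begin{proof}
We first check that $u(0)\le\eps_{B_0}\Phi(N)$ when $N$ is large. For a large $R'$ and all $N\ge Y$, this holds on $\{x_1\le X(N)-R'\}$ by (W1), and on $\{x_1\ge X(N)+R'\}$ by (W3) and $w_t>0$. On the remaining set, $u(0)$ tends to $0$ as $N\to\infty$. Lemmas \ref{L.4.2}(i) and \ref{L.4.3} therefore give $r_0\ge1$ such that for $t\ge r_0$,
\begin{gather}
w(t-r_0)-Ce^{-\gamma t}\Phi(t)\le u(t)\le w(t+r_0)+Ce^{-\gamma t}\Phi(t), \label{4.6}\\
u(t,x)\ge1-\del\qquad\text{if $x_1=y$ or $y\le x_1\le X(t-r_0)-B_0$.} \label{4.7}
\end{gather}
Constants may now depend on $r_0$. We will apply Lemma \ref{L.4.2} only to shifts of $w$ by at most $2r_0$, for which the shifted weights are comparable to $\Phi$. Fix $B$ such that $X(t+2r_0)-B\le X(t-r_0)-B_0$ for all $t$. Then \eqref{4.7} supplies the lower bounds $u\ge1-\del$ required in Lemma \ref{L.4.2}(ii).

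Let $\nu>0$ be a small constant. For $r>0$ and $|\tau|+2r\le2r_0$, let $P(s,\tau,r)$ be the statement
\[
w(s+\tau-r)-\nu r\Phi(s)\le u(s)\le w(s+\tau+r)+\nu r\Phi(s).
\]
We claim that there are $\eta\in(0,1)$, $\nu$, and $T$ such that
\begin{equation} \label{4.8}
P(s,\tau,r)\ \Longrightarrow\ P\big(s+T,\ \tau\pm\tfrac12\eta r,\ (1-\tfrac14\eta)r\big)\quad\text{for one of the signs,}
\end{equation}
provided $s\ge r_0$ and $X(s)-y\ge C(1+|\log(\nu r)|)$.

Let $x^*\equiv X(s)e_1$, and suppose that $u(s+1,x^*)\ge w(s+1+\tau,x^*)$. The function $p\equiv u-w(\cdot+\tau-r,\cdot)$ solves $p_t=\calL p+bp$ with $|b|\le K$, and $p(s+1,x^*)\ge cr$ by \eqref{3.4}. Write $p=p_+-p_-$, where $p_\pm\ge0$ solve the same equation and start from the positive and negative parts of $p(s)$. By (W2), $p_-\le C\nu r\Phi$ for times in $[s,s+2]$. By the Harnack inequality,
\[
p_+(s+2,x)\ge m\equiv C_1\eta r\qquad\text{when $|x_1-X(s+2+\tau-r)|\le R$.}
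\]
Here $\eta$ is independent of $\nu$, and we take it so small that $m\le\eps_B$. We also have $u(s+2)\le w(s+2+\tau+r)+C\nu r\Phi(s+2)$ by (W2). If $\nu$ is small, then the two parts of Lemma \ref{L.4.2} give for $t\ge s+2$,
\begin{align*}
u(t)&\ge w(t+\tau-r+\eta r-C\nu r)-Cre^{-\gamma(t-s)}\Phi(t),\\
u(t)&\le w(t+\tau+r+C\nu r)+Cre^{-\gamma(t-s)}\Phi(t).
\end{align*}
Choose $\nu$ so that $C\nu\le\eta/4$, and then $T\ge2$ so that $Ce^{-\gamma T}\le\nu/2$. This yields \eqref{4.8} with the plus sign. If $u(s+1,x^*)<w(s+1+\tau,x^*)$, the same argument with $p\equiv w(\cdot+\tau+r,\cdot)-u$ yields it with the minus sign.

By \eqref{4.6}, $P(s_0,0,r_0)$ holds for all large $s_0$. The step \eqref{4.8} does not increase $|\tau|+2r$. Iterating it, we get $P(s_j,\tau_j,r_j)$ with $s_j=s_0+jT$ and $r_j=(1-\eta/4)^jr_0$. The condition on $X(s_j)-y$ holds at each step if $s_0$ and $T$ are large, because $X(s_j)-y\ge cs_j$ and $|\log r_j|\le j+C$. The $\tau_j$ converge to some $\tau$, with $|\tau_j-\tau|\le2r_j$. Since $w_t\le C\Phi$, we obtain \eqref{4.5} at the times $s_j$. It holds at $t=0$ by (W1) and (W3), and (W2) extends it to the times in between.
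\end{proof}

\begin{proposition} \label{P.4.5}
If $w$ has a $\lambda$-weight for each $\lambda>\lambda_*$, and $\lambda_*=0$ in case $f_1$ vanishes near $0$, then parts (ii) and (iii) of Theorem \ref{T.1.4} hold for \eqref{1.2}.
\end{proposition}

\begin{proof}
(iii) Shift $w$ in time so that $X(0)=y$. Proposition \ref{P.4.4} applies with a larger $Y$. By (W1), \eqref{4.5} implies \eqref{1.3} with a smaller $\omega$. It remains to consider large $t$ and points $\til x$ with $y\le\til x_1\le X(t+\tau)-\omega t$. By \eqref{3.4}, \eqref{4.7}, and Lemma \ref{L.2.3}, both $u$ and $w(\cdot+\tau,\cdot)$ are at least $\til\tht$ on $[t-r,t]\times\{|x_1-\til x_1|\le r\}$, with $r=ct$. By Lemma \ref{L.2.3} again, their values at $(t,\til x)$ tend to $1$ uniformly as $t\to\infty$. This proves \eqref{1.4}.

If $\liminf_{u\to1}f_0(u)/(1-u)>0$, then $f_0(u)\ge k(1-u)$ on $[\til\tht,1]$ for some $k>0$. With $\bar A\mu^2=k$, the comparison principle on the same set gives
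\[
1-u(s,x)\le e^{-k(s-t+r)}+Ce^{-\mu\kappa r}\cosh\big(\mu(h(x)-h(\til x))\big),
\]
and likewise for $w$. So the convergence in \eqref{1.4} is exponential.

(ii) Here constants may depend on $\til w$. Apply Proposition \ref{P.4.4} to $\til w$, starting at time $-n$ and with $y=\til x_{-n}-C$. We get $\tau_n$ with
\[
|\til w(t)-w(t+\tau_n)|\le Ce^{-\omega(t+n)}\Phi(t+\tau_n)\qquad\text{for $t\ge-n$.}
\]
For large $n$, this and \eqref{3.4} show that $\til w(0)\ge\frac34$ on $\{x_1=X(\tau_n)-C\}$ and $\til w(0)\le\frac14$ on $\{x_1=X(\tau_n)+C\}$. Hence the $\tau_n$ are bounded, and $\til w=w(\cdot+\tau,\cdot)$ for any of their limit points $\tau$.

Finally, let $f_1$ vanish near $0$ and let $\til w$ be any transition front. It solves $\til w_t=\calL\til w$ on $\{x_1\ge\til x_t+C\}$, and $\til x_t-\til x_s\ge c_*(t-s)-C$ for $s\le t$ by Lemma \ref{L.2.3}. Let $E$ be as in \eqref{3.5}, with $y=\til x_{t^*}$ and a large constant. Then $E\ge1$ for $t\le t^*$ and $x_1\le\til x_t+C$. Since $c_1<\kappa c_*$, for each $\eps>0$ we also have $\til w(s)\le\eps+E(s)$ when $s$ is sufficiently negative. Thus $\til w(t^*)\le\eps+E(t^*)$. Letting $\eps\to0$ gives $\til w(t,x)\le Ce^{-c(x_1-\til x_t)}$ for all $t$ and $x$, so the previous paragraph applies.
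\end{proof}

\section{Fronts for Reactions at or Below the Threshold} \label{S5}

By the Example in Section \ref{S4}, Proposition \ref{P.4.4} applies to $f_0$ and $W$. Used with the initial datum $\chi_{\{x_1\le y\}}$, it gives
\begin{equation} \label{5.1}
|T_{f_0}(y,z)-(S(z)-S(y))|\le C\qquad\text{for all $z>y$.}
\end{equation}
Fix $R_0$ with $R_0\inf S'\ge4$.

Let us check that $0<\zeta_0<\infty$. From \eqref{2.5} with $\mu=-\sqrt\zeta$ we get $T_{k_\zeta}(y,z)\ge c\zeta^{-1/2}(z-y)-C_\zeta$, so $\zeta_0>0$. Next, the solution $U$ defining $T_{k_\zeta}$ satisfies $U(m)\ge c_{R_0}^m$ on $\{x_1\le y+mR_0\}$ by \eqref{2.1}. For $z=y+mR_0-H(\zeta)$, Lemma \ref{L.2.4} then gives $T_{k_\zeta}(y,z)\le m+2m\zeta^{-1}|\log c_{R_0}|+C_\zeta$. Since $T_{f_0}(y,z)\ge4m-C_\zeta$, we get $\zeta_0<\infty$.

As $T_{k_\zeta}$ is non-increasing in $\zeta$, we conclude from \eqref{1.5} and \eqref{5.1} that for each $\zeta'<\zeta_0$ and $\eps>0$,
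\begin{equation} \label{5.2}
T_{k_{\zeta'}}(y,z)\ge(1-\eps)(S(z)-S(y))-C_{\zeta',\eps}\qquad\text{for all $z>y$.}
\end{equation}

In the rest of this section, $f$ $\zeta$-majorizes $g$ with $\zeta<\zeta_0$, and $f_1'(0)\le\zeta_0$. We call a cell $[j,j+1]\times\bbT^{d-1}$, with $j$ an integer, {\it active} if it contains a point $x$ with $\alpha_f(x)\le\tht/4$. Let $N(y,z)$ be the number of active cells contained in $\{y\le x_1\le z\}$. We first show that each active cell shortens the travel time.

\begin{lemma} \label{L.5.1}
There is $c_2\in(0,\frac12\inf S']$ such that if $u$ solves \eqref{1.2} with $u(0)\ge\til\tht\chi_{\{|x_1-y|\le R_{\til\tht}\}}$ and $z\ge y$, then
\[
u(t,ze_1)\ge\til\tht\qquad\text{for all $t\ge S(z)-S(y)-c_2N(y,z)+C$.}
\]
\end{lemma}

\begin{proof}
We use Section \ref{S4} for $f_0$, $W$, and a weight $\Phi=\Phi_\mu$. Note that $u$ is a supersolution for $f_0$. Let $\eps>0$ be small. Call a pair $(s,\ell)$ {\it good} if $X_W(s+\ell)\ge y+C_1|\log\eps|+B_0$ and for all $t\ge s$,
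\[
u(t)\ge W(t+\ell)-\eps\Phi(t+\ell),\qquad u(t,x)\ge1-\del\ \text{ if $y\le x_1\le X_W(t+\ell)-B_0$.}
\]
By Lemma \ref{L.4.3}, there is a good pair with $s+|\ell-S(y)|\le C_\eps$.

Let $(s,\ell)$ be good and $\alpha_f(x^*)\le\tht/4$. Define $t^*$ by $W(t^*+\ell,x^*)=\tht/2$, so that $|t^*+\ell-S(x^*_1)|\le C$, and suppose that $t^*\ge s+1$. The function $p\equiv u-W(\cdot+\ell,\cdot)$ solves
\[
p_t=\calL p+bp+F,\qquad |b|\le K,\qquad F\equiv f(x,W(t+\ell,x))-f_0(W(t+\ell,x))\ge0.
\]
Here $F$ is uniformly Lipschitz and $F(t^*,x^*)\ge g(\tht/2)>0$. Also $p(t^*-1)\ge-\eps\Phi(t^*-1+\ell)$. Duhamel's formula, the Harnack inequality, and (W2) give
\[
p(t^*+2)\ge m\chi_{\{|x_1-X_W(t^*+2+\ell)|\le R\}}-C\eps\Phi(t^*+2+\ell),
\]
with $m\in(0,\eps_{B_0}]$ independent of $\eps$. By Lemma \ref{L.4.2}(ii), for $t\ge t^*+2$,
\[
u(t)\ge W\big(t+\ell+m/C_1-CC_1\eps\big)-Ce^{-\gamma(t-t^*)}\Phi(t+\ell).
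\]
Fix $\eps$ so small that $CC_1\eps\le m/(2C_1)$, and let $\ell'\equiv\ell+m/(2C_1)$. For a large constant $T$, the first inequality required of a good pair holds for $(t^*+T,\ell')$. The second is already known for $x_1\le X_W(t+\ell)-B_0$. On the remaining slab of bounded width it follows from the first and \eqref{4.2}, if $\eps$ is small. So $(t^*+T,\ell')$ is good, and $t^*+T+\ell'\le S(x^*_1)+C$.

This step can therefore be repeated at any points $x^*$ of the above kind that lie in $\{y+C'\le x_1\le z\}$ and are at least $C'$ apart in $x_1$, with $C'$ a large constant. There are at least $cN(y,z)-C$ such points. We end with a good pair satisfying $\ell\ge S(y)+c_2N(y,z)-C$ and $s+\ell\le S(z)+C$. Since $1-\del\ge\til\tht$, the lemma follows.
\end{proof}

Let $\xi_r$ be the diffusion on $D$ with generator $\calL$. Its first coordinate is $\xi_{r,1}$, and $\bbP_x,\bbE_x$ refer to $\xi_0=x$. For $\gamma_0>0$, fix a Lipschitz function $a:D\to[\zeta+\gamma_0,\zeta_0+\gamma_0]$, with Lipschitz constant at most $3\zeta_0$, such that
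\[
a=\zeta_0+\gamma_0\ \text{ on active cells},\qquad a=\zeta+\gamma_0\ \text{ on the middle third of each other cell}.
\]
Given a non-decreasing $X:\bbR\to\bbR$ and $t\in\bbR$, let
\[
\tau_t\equiv\inf\{r\ge0\,|\,\xi_{r,1}\le X(t-r)\},\qquad \Psi(t,x)\equiv\bbE_x\Big[\exp\Big(\int_0^{\tau_t}a(\xi_r)\,dr\Big);\ \tau_t<\infty\Big].
\]
Thus $\Psi=1$ for $x_1\le X(t)$. The following is our key estimate.

\begin{lemma} \label{L.5.2}
There is $\gamma_0\in(0,1)$ with the following property. If for some $C'$ and all $s\le t$,
\begin{equation} \label{5.3}
S(X(t))-S(X(s))\ge t-s+c_2N(X(s),X(t))-C',
\end{equation}
then $\Psi(t,x)\le Ce^{-c(x_1-X(t))}$. The constants $C,c$ may depend on $C'$, but $\gamma_0$ does not.
\end{lemma}

\begin{proof}
Fix $(t,x)$ with $x_1>X(t)$ and an integer $n\ge0$. Let $\tau\equiv\tau_t$, $E_n\equiv\{n<\tau\le n+1\}$, and $y\equiv X(t-n)$. For $s\in[t-n,t]$ let
\[
J(s)\equiv S(X(s))-S(y)-(s-t+n)\ge-C'.
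\]
On $E_n$ we have $\xi_{\tau,1}\le X(t-\tau)\le y$.

{\it Step 1.} We show that for each $\eps>0$,
\begin{equation} \label{5.4}
\bbP_x(E_n)\le C_\eps\exp\big(-(\zeta_0-\eps)n-\tfrac18\zeta_0J(t)\big).
\end{equation}
Let $\zeta'\in(\zeta_0/2,\zeta_0)$, $\eps'\in(0,\frac12)$, $H\equiv H(\zeta_0/2)$, and $m\equiv\lceil\eps'n+C''\rceil$ with a large $C''$. Let $U$ solve $U_t=\calL U+k_{\zeta'}(U)$ and equal $\chi_{\{x_1\le y-mR_0\}}$ at time $t_0\equiv t-n-1-m$. By \eqref{2.1},
\begin{equation} \label{5.5}
U\ge c_{R_0}^m\qquad\text{on $[t-n-1,t-n]\times\{x_1\le y\}$.}
\end{equation}
By \eqref{5.2} and the choice of $R_0$, for $s\in[t-n,t]$ we have
\begin{align*}
t_0+T_{k_{\zeta'}}(y-mR_0,X(s)-H)&\ge t_0+2m+(1-\eps')(s-t+n+J(s))-C_{\zeta',\eps'}\\
&\ge s+m-\eps'n+(1-\eps')J(s)-C_{\zeta',\eps'}-1.
\end{align*}
If $C''$ is large, this exceeds $s+\frac12\max\{J(s),0\}$. So up to the latter time we have $U<\frac12$, and hence $U_t=\calL U+\zeta'U$, on $\{x_1\ge X(s)-H\}$.

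This has two consequences. First, Lemma \ref{L.2.4} gives $U(t,x)\le Ce^{-\zeta_0J(t)/8}$. Second, $e^{\zeta'\min\{r,n\}}U(t-r,\xi_r)$ is a supermartingale up to time $\min\{\tau,n+1\}$. By \eqref{5.5}, its value at that time is at least $e^{\zeta'n}c_{R_0}^m$ on $E_n$. Therefore
\[
\bbP_x(E_n)\le e^{-\zeta'n}c_{R_0}^{-m}\,U(t,x).
\]
Taking $\zeta'$ close to $\zeta_0$ and $\eps'$ small proves \eqref{5.4}.

{\it Step 2.} Let $I_n\equiv\bbE_x[\exp(\int_0^\tau a(\xi_r)dr);E_n]$. We show that $I_n\le Ce^{-\gamma_0n}$. By \eqref{5.3}, the set $\{y\le x_1\le X(t)\}$ contains at least $2c_3n-C$ cells, where $c_3\equiv1/(2\sup S')$. If at least $c_3n$ of them are active, then $J(t)\ge c_2c_3n-C'$, and \eqref{5.4} gives
\begin{equation} \label{5.6}
I_n\le C_\eps\exp\big((\gamma_0+\eps-\tfrac18\zeta_0c_2c_3)n\big).
\end{equation}

Otherwise at least $c_3n-C$ of them are not active. On $E_n$ the path crosses all of these before time $\tau$. For each such cell $[j,j+1]\times\bbT^{d-1}$, let $d_j$ be the time from the first visit to $\{x_1=j+\frac12\}$ until the next exit from the middle third of the cell. These time intervals are disjoint and ordered. The coefficients of $\calL$ are bounded, so the conditional expectation of $e^{-\Lambda d_j}$, given the path up to that first visit, is at most some $\pi(\Lambda)$ that tends to $0$ as $\Lambda\to\infty$. The strong Markov property gives
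\[
\bbP_x\Big(E_n\cap\Big\{\sum\nolimits_jd_j\le c_4n\Big\}\Big)\le e^{\Lambda c_4n}\pi(\Lambda)^{c_3n-C}\le Ce^{-(\zeta_0+2)n},
\]
if we take $\Lambda$ large and $c_4\equiv1/\Lambda$. These choices do not depend on $C'$. On the rest of $E_n$ we have $\int_0^\tau a(\xi_r)dr\le(\zeta_0+\gamma_0)(n+1)-(\zeta_0-\zeta)c_4n$. So by \eqref{5.4},
\begin{equation} \label{5.7}
I_n\le Ce^{-n}+C_\eps\exp\big((\gamma_0+\eps-(\zeta_0-\zeta)c_4)n\big).
\end{equation}
The claim follows from \eqref{5.6} and \eqref{5.7} with $\eps=\gamma_0\equiv\frac13\min\{1,\frac18\zeta_0c_2c_3,(\zeta_0-\zeta)c_4\}$.

{\it Step 3.} On $E_n$ the path reaches $\{x_1\le X(t)\}$ by time $n+1$, and $e^{-h(\xi_r)/\kappa-Cr}$ is a supermartingale by \eqref{2.5}. Hence $I_n\le Ce^{Cn-(x_1-X(t))}$. Summing the smaller of the two bounds on $I_n$ over $n$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.4} for \eqref{1.2}]
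(i) Since $f_1'(0)\le\zeta_0$, there is $\alpha_0\in(0,\tht/4)$ with $f_1(u)\le(\zeta_0+\gamma_0)u$ on $[0,\alpha_0]$. Let
\[
\alpha(x)\equiv\min\big\{\max\{\alpha_f(x),\alpha_0\},\til\tht\big\},\qquad \til g(u)\equiv\min\big\{g(u),f_0(\max\{u,\til\tht\})\big\}.
\]
Then \eqref{3.1} holds. Moreover,
\begin{equation} \label{5.8}
f(x,u)\le a(x)u\qquad\text{for $u<\alpha(x)$.}
\end{equation}
Indeed, either $u<\alpha_f(x)$ and $f(x,u)\le\zeta u$, or else $u<\alpha_0$ and $x$ lies in an active cell.

Let $u_n,X_n$ be as in Section \ref{S3}. By Lemma \ref{L.2.2}, there is a constant $T$ with $u_n(s+T)\ge\til\tht$ on $\{|x_1-X_n(s)|\le R_{\til\tht}\}$. Since $u_n(t,X_n(t)e_1)<\til\tht$, Lemma \ref{L.5.1} shows that $X_n$ satisfies \eqref{5.3} for $0\le s\le t$, with $C'$ independent of $n$. For $t<0$ let $X_n(t)\equiv X_n(0)+2t/\inf S'$. As $c_2\le\frac12\inf S'$, \eqref{5.3} then holds for all $s\le t$ with a larger $C'$. Let $\Psi_n$ be the corresponding function $\Psi$.

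By \eqref{5.8}, the process $\exp(\int_0^ra(\xi_{r'})dr')\,u_n(t-r,\xi_r)$ is a submartingale up to time $\min\{\tau_t,t\}$. At that time it vanishes on $\{\tau_t>t\}$, because $u_n(0,x)=0$ for $x_1>X_n(0)$. Hence $u_n\le\Psi_n$. Lemma \ref{L.5.2} now gives \eqref{3.3}, and Lemma \ref{L.3.1} gives the front $w$.

(ii) and (iii). By Proposition \ref{P.4.5}, we only need to find weights. The Example in Section \ref{S4} provides them for all $\lambda>0$ when $f_u(\cdot,0)\equiv0$. In general we build them from $\Psi_n$.

We now know that $X_n(t)-X_n(s)\le C(t-s+1)$ for all $s\le t$. Use \eqref{2.1} with a large $R$ and $m\equiv\lceil x_1-X_n(t)\rceil$. For $x_1>X_n(t)$ this gives
\begin{equation} \label{5.9}
\Psi_n(t,x)\ge\bbP_x\big(\xi_{m,1}\le X_n(t-m)\big)\ge c_R^m\ge ce^{-\lambda_*(x_1-X_n(t))},
\end{equation}
with $\lambda_*\equiv|\log c_R|$. Next let $s\in[0,1]$ and $\tau'\equiv\tau_{t+s}\le\tau_t$. By the strong Markov property,
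\[
\Psi_n(t,x)=\bbE_x\Big[\exp\Big(\int_0^{\tau'}a(\xi_r)dr\Big)\Psi_n(t-\tau',\xi_{\tau'});\ \tau'<\infty\Big].
\]
Since $\xi_{\tau',1}\le X_n(t-\tau')+C$, Lemma \ref{L.5.2} and \eqref{5.9} give $\Psi_n(t-\tau',\xi_{\tau'})\in[c,C]$. So $c\Psi_n(t+s,x)\le\Psi_n(t,x)\le C\Psi_n(t+s,x)$. Finally, $\Psi_n$ is bounded, so by the Feynman--Kac formula it solves $\partial_t\Psi_n=\calL\Psi_n+a\Psi_n$ in the interior of $\{x_1>X_n(t)\}$.

Along a further subsequence, $\Psi_n(t_n+\cdot,\cdot)$ converges on $\{\rho>B_1\}$, with $B_1$ a constant. The limit $\Psi_\infty\ge w$ solves the same equation, satisfies $ce^{-\lambda_*\rho}\le\Psi_\infty\le Ce^{-c\rho}$, and has comparable values at times at most $1$ apart. Choose $p\in(0,1)$ with $(1-p)\sup a\le\gamma_0/4$. Let $\psi:\bbR\to[0,1]$ be smooth, vanish on $(-\infty,B_1+1]$, and equal $1$ on $[B_1+2,\infty)$. We claim that
\[
\Phi\equiv\psi(\rho)\Psi_\infty^p+(1-\psi(\rho))\Phi_{\mu_0}
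\]
is a $\lambda$-weight for each $\lambda>\lambda_*$. The listed properties give (W1), and they give (W3) because $p<1$. We have $f_u(x,0)\le\zeta$ outside active cells and $f_u(x,0)\le\zeta_0$ everywhere. So by (H1$'$), for a small $\del$ we can take $a_+\equiv a-\gamma_0/2$ and $a_-\equiv\mu_0c_1/4$. By concavity,
\[
(\partial_t-\calL)\Psi_\infty^p\ge pa\Psi_\infty^p\ge(a_++\gamma_0/4)\Psi_\infty^p.
\]
This and \eqref{3.6} give (W2) outside the strip $\{B_1+1\le\rho\le B_1+2\}$. In the strip, $(\partial_t-\calL)\Phi$ is bounded by parabolic estimates.
\end{proof}

It remains to justify Remark 2 in Section \ref{S1}. For \eqref{1.1}, the traveling front for $f_0$ is a time shift of $W$, so $S(y)-y/c_0$ is bounded. Then \eqref{5.3} gives $X_n(t)-X_n(s)\ge c_0(t-s)-C$. If $\bar a<c_0^2/4$, then (H1$'$) and \eqref{3.3} give $f(x,u_n)\le\frac14c_0^2u_n$ for $x_1\ge X_n(t)+C$. Comparing $u_n$ with $C\exp(-\frac{c_0}2[x_1-X_n(t^*)+c_0(t^*-t)])$ shows that $w\le Ce^{-c_0\rho/2}$. With $\lambda_*$ as in the remark, pick $\mu\in(\lambda_*,\min\{\lambda,c_0/2\})$, so that $\mu c_0-\mu^2>\bar a$. We may smooth $X$ so that $X'$ is bounded below by a number as close to $c_0$ as we wish. Then $e^{-\mu\rho}$ is a $\lambda$-weight, with $a_\pm=\bar a+\gamma$ for a small $\gamma$.

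\section{Non-existence of Fronts Above the Threshold} \label{S6}

We now prove Theorem \ref{T.1.5} for \eqref{1.2}, assuming that $f_1>0$ on $(0,1)$ and $f_1'(0)>\zeta_0$. Let $k\equiv\inf_{u\in(0,1/2]}f_1(u)/u>0$ and $H\equiv H(k)$. We call $z\in\bbR$ a {\it trigger} for $f$ if $f(x,\cdot)=f_1$ whenever $|x_1-z|\le H$. As in \cite{NRRZ}, the exponential growth at such a place forces the tail of a front to be very small at earlier times.

Let $w$ be an arbitrary transition front, and let $C_w$ denote constants that may depend on it. Define its arrival times by
\[
t_w(z)\equiv\inf\big\{t\,\big|\,w(t,x)\ge\min\{\tht,\tfrac12\}\text{ for some $x$ with $x_1\ge z$}\big\}.
\]
Lemma \ref{L.2.3} and \eqref{2.6} give
\begin{equation} \label{6.1}
c_*(t-s)-C_w\le x_t-x_s\le C_w(t-s+1)\qquad\text{for $s\le t$.}
\end{equation}
So $t_w$ is finite and non-decreasing, and $|x_{t_w(z)}-z|\le C_w$. If $z$ is a trigger, then $w<\frac12$ on $\{|x_1-z|\le H\}$ up to time $t_w(z-H)\ge t_w(z)-C_w$. Lemma \ref{L.2.4} and about $|x_1-z|+1$ applications of the Harnack inequality yield
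\begin{equation} \label{6.2}
w(t,x)\le C_w\exp\big(C_2|x_1-z|-\tfrac k2(t_w(z)-t)\big)\qquad\text{on $\bbR\times D$,}
\end{equation}
where $C_2$ depends only on $q,A,f_1$.

The next lemma shows that on an interval ending at a trigger, a reaction acting only at very small values of $u$ cannot speed up a transition front.

\begin{lemma} \label{L.6.1}
For each $\eps>0$ there is $\nu>0$, depending only on $\eps,q,A,f_0,f_1$, with the following property. Let $g\ge0$ be $\nu$-Lipschitz, and let $w$ be a transition front for a Lipschitz reaction $f$ with $f_0\le f\le f_1$. Let $\eta>0$ be small enough and $\ell$ large enough (depending on $w$), with $|\log\eta|\le\ell^{1/3}$ and $g\le\eta\ell^{-2}$ on $[0,4\eta]$. Suppose that $0\le z-y\le\ell$, that $z$ is a trigger, and that
\[
f(x,u)\le f_0(u)+g(u)\qquad\text{for $y\le x_1\le z-H-1$ and $u\ge\eta$.}
\]
Then $t_w(z)-t_w(y)\ge S(z)-S(y)-\eps\ell$.
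\end{lemma}

\begin{proof}
We may assume that $S(z)-S(y)\ge\eps\ell$, so that $z-y\ge c\eps\ell$. Let
\[
M\equiv\frac{2(C_2+1)}k,\qquad t_1\equiv t_w(y),\qquad t_0\equiv t_1-M\ell,\qquad t_2\equiv t_w(z)-\sqrt\ell,\qquad z'\equiv z-H-1.
\]
For large $\ell$, \eqref{6.1} gives $t_1<t_2\le t_0+\ell^2$, and \eqref{6.2} gives
\begin{equation} \label{6.3}
w\le\eta\qquad\text{on $\{t_0\}\times\{y\le x_1\le z'\}$ and on $[t_0,t_2]\times\{x_1=z'\}$.}
\end{equation}
For $j\in\{1,3\}$ and $t\in[t_0,t_2]$ let $\eta_j(t)\equiv\eta\big(j+(t-t_0)\ell^{-2}\big)\le(j+1)\eta$. Then
\begin{equation} \label{6.4}
g(\eta_j(t)+v)\le\eta_j'(t)+\nu v\qquad\text{for $v\ge0$.}
\end{equation}

On $[t_0,t_1]\times\{y\le x_1\le z'\}$ we have $w\le\tht$, so $f(x,w)\le g(w)$ wherever $w\ge\eta$. By \eqref{2.5}, \eqref{6.3}, \eqref{6.4}, and the comparison principle, on this set we have
\[
w(t,x)\le\eta_1(t)+C\exp\big((\bar A+1)\nu(t-t_0)-\sqrt\nu\,(h(x)-h(y))\big).
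\]
Let $y'\equiv y+\kappa^{-1}((\bar A+1)M+1)\sqrt\nu\,\ell$. At time $t_1$, the last term is at most $Ce^{-\nu\ell}\le\eta$ for $x_1\ge y'$. Hence
\begin{equation} \label{6.5}
w(t_1,x)\le3\eta\qquad\text{for $y'\le x_1\le z'$.}
\end{equation}
We take $\nu$ so small that $S(y')-S(y)\le\eps\ell/4$.

After time $t_1$ we use a slightly accelerated copy of $W$. Let $\Phi=\Phi_\mu$ be a weight for $W$, so that $W\le C\Phi$ and $\Phi_t\ge0$. Let $\eps_1\equiv\eps/(4\sup S')$, let $\eps_2>0$ be small, and put
\[
\bar u(t,x)\equiv W(\sigma(t),x)+\eps_2\Phi(\sigma(t),x)+\eta_3(t),\qquad \sigma(t)\equiv S(y')+C_3+(1+\eps_1)(t-t_1).
\]
Here $C_3$ depends on $\eps_2$ and is so large that $\bar u\ge1$ for $t\ge t_1$ and $x_1\le y'$. With $W,\Phi$ evaluated at $(\sigma(t),x)$, \eqref{3.6} and \eqref{6.4} show that wherever $\bar u\le1$,
\begin{multline*}
(\partial_t-\calL)\bar u-f_0(\bar u)-g(\bar u)\\
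\ge\big[\eps_1W_t+f_0(W)-f_0(\bar u)\big]+\big[\tfrac12\mu c_1\eps_2\Phi-\nu(W+\eps_2\Phi)\big].
\end{multline*}
Outside a fixed slab around $X_W(\sigma(t))$ we have $f_0(\bar u)\le f_0(W)$, because $f_0$ vanishes near $0$ and is non-increasing near $1$. Inside it we have $W_t\ge c$ and $f_0(\bar u)-f_0(W)\le C(\eps_2+\eta)$. So the first bracket is non-negative if $\eps_2$ and $\eta$ are small. The second is non-negative if $\nu$ is small compared to $\eps_2$. By \eqref{6.3} and \eqref{6.5}, we conclude that $w\le\bar u$ on $[t_1,t_2]\times\{y'\le x_1\le z'\}$.

By \eqref{6.1}, $w(t_2)\ge\frac12$ on $\{x_1=z-C_w\sqrt\ell\}$, and this set lies in $\{y'\le x_1\le z'\}$ for large $\ell$. So $\bar u(t_2)\ge\frac12$ there, which forces $\sigma(t_2)\ge S(z)-C_w\sqrt\ell$. That is,
\[
(1+\eps_1)(t_2-t_1)\ge S(z)-S(y)-\tfrac14\eps\ell-C_w\sqrt\ell.
\]
Since $\eps_1(S(z)-S(y))\le\eps\ell/4$, the lemma follows.
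\end{proof}

\begin{proof}[Proof of Theorem \ref{T.1.5} for \eqref{1.2}]
Fix $\zeta_1\in(\zeta_0,f_1'(0))$ and $\del_0\in(0,\frac12)$ such that $\zeta_1u\le f_1(u)$ on $[0,\del_0]$. Let $\del_n\equiv2^{-n}\del_0$. By \eqref{1.5} and \eqref{5.1}, there are $\eps_0\in(0,\inf S')$ and triples $(y,z,T)$, with $z-y$ arbitrarily large, such that
\begin{equation} \label{6.6}
T\le S(z)-S(y)-\eps_0(z-y)
\end{equation}
and the solution with reaction $k_{\zeta_1}$ and initial datum $\chi_{\{x_1\le y\}}$ is at least $\frac12$ at time $T$ at some point of $\{x_1\ge z\}$. Increasing $z$ preserves \eqref{6.6}, so we may assume that this point lies on $\{x_1=z\}$.

{\it The medium.} Let $r_1\equiv H+1$. Given $r_n$, choose such a triple $(y_n,z_n,T_n)$ with $\ell_n\equiv z_n-y_n\ge(n+r_n)^4$, and call the corresponding point $x^n$. Then choose $r_{n+1}\ge|y_n|+|z_n|+r_n+2H+2$ so large that the solution of
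\[
\partial_tU_n=\calL U_n+\chi_{\{|x_1|\le r_{n+1}\}}k_{\zeta_1}(U_n),\qquad U_n(0)=\chi_{\{x_1\le y_n\}},
\]
satisfies $U_n(T_n,x^n)\ge\frac14$. This is possible because the solution with the cutoff converges to the one without it as the cutoff is removed. Let $\hat z_n\equiv z_n$ if $|z_n|\ge r_n$, and $\hat z_n\equiv-r_n$ otherwise.

Let $\nu$ be given by Lemma \ref{L.6.1} with $\eps\equiv\eps_0/3$. Choose a $\nu$-Lipschitz $g$ with $0<g\le f_1$ on $(0,1)$ and $g\le\del_n\ell_n^{-2}$ on $[0,4\del_n]$ for each $n$. Such $g$ exists because each compact subset of $(0,1)$ meets only finitely many of these intervals. Let $\del(x)$ be the piecewise linear function of $|x_1|$ that equals $\del_n$ when $|x_1|=r_n$ and equals $\del_1$ when $|x_1|\le r_1$. Let $\psi:D\to[0,1]$ be Lipschitz, equal $1$ where $x_1$ is within $H$ of the set $\bigcup_n\{\hat z_n,-r_n\}$, and vanish where $x_1$ is at least $H+1$ away from this set. Define
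\[
f(x,u)\equiv\max\big\{f_0(u),\ g(u),\ \zeta_1\min\{u,\del(x)-u\},\ \psi(x)f_1(u)\big\}.
\]
Then $f$ is Lipschitz, $f_0\le f\le f_1$, and all $\hat z_n$ and $-r_n$ are triggers. Since $f\ge g$, it $\zeta$-majorizes $g$ for every $\zeta$. Suppose that $w$ is a transition front for this $f$.

{\it The front must be fast.} By \eqref{6.1}, $w\ge\frac12$ on $\{x_1\le y_n\}$ at some time $s_n\le t_w(y_n)+C_w$. As $\del(x)\ge\del_{n+1}$ for $|x_1|\le r_{n+1}$, the function $\del_{n+1}U_n$ is a subsolution of \eqref{1.2}. Hence $w(s_n+T_n,x^n)\ge\del_{n+1}/4$. Since $|x^n_1-\hat z_n|\le2r_n$, \eqref{6.2} for the trigger $\hat z_n$ gives $t_w(\hat z_n)\le s_n+T_n+C_w+C(n+r_n)$. By \eqref{6.6},
\begin{equation} \label{6.7}
t_w(\hat z_n)-t_w(y_n)\le S(\hat z_n)-S(y_n)-\eps_0\ell_n+o(\ell_n).
\end{equation}

{\it The front must be slow.} For large $n$, the set $[y_n,\hat z_n]\setminus(-r_n,r_n)$ consists of one or two intervals $[y,z]$. Each has length at most $\ell_n$ and ends at a trigger. By the choice of the radii, $\psi=0$ and $\del(x)\le\del_n$ on $\{y\le x_1\le z-H-1\}$. So Lemma \ref{L.6.1} applies to each of them, with $\eta=\del_n$ and $\ell=\ell_n$. Since $t_w$ is non-decreasing, we obtain
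\[
t_w(\hat z_n)-t_w(y_n)\ge S(\hat z_n)-S(y_n)-\tfrac23\eps_0\ell_n-Cr_n.
\]
As $r_n=o(\ell_n)$, this contradicts \eqref{6.7} for large $n$.
\end{proof}

This completes the proof of Theorem \ref{T.1.6}, and with it the proofs of Theorems \ref{T.1.4} and \ref{T.1.5}.

\end{document}
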